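\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wmaj}{wmaj}
\DeclareMathOperator{\inv}{inv}
\newcommand{\rem}{{\boldsymbol\rho}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_Q}

\begin{document}

\title[A short proof of a conjugation symmetry]{A short proof of a
conjugation symmetry\\ for integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albion, Eisenk\"olbl, Fischer, Gangl, H\"ongesberg, Krattenthaler and
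Rubey found two statistics on integer partitions, depending on a
positive integer $s$, whose joint distribution is symmetric, even if the
sequence of non-zero remainders of the parts modulo $s$ is prescribed.
We prove their theorem in half a page. If the two statistics are bounded
from above instead of being fixed, then the generating function is a
monomial times a $q$-multinomial coefficient, and this follows from two
elementary decompositions of a partition. Their explicit formula is a
direct consequence. We also give a brief description, in terms of words,
of an involution that interchanges the two statistics.
\end{abstract}

\maketitle

\section{Introduction}

The number of parts and the largest part of a partition have a symmetric
joint distribution, as one sees by conjugating the Ferrers diagram.
Albion, Eisenk\"olbl, Fischer, Gangl, H\"ongesberg, Krattenthaler and
Rubey~\cite{AEF} extended this fact to a pair of statistics $r_s$
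and~$c_s$, which reduce to the classical ones for $s=1$. They showed that
the symmetry survives when the non-zero remainders of the parts
modulo~$s$ are prescribed, together with their order.

Their proof treats first empty, then strictly increasing, and then
arbitrary remainder sequences. It is based on diagrams with cells of two
colours and on an algorithm that eliminates one of the colours. They also
give a proof by computation. It passes through a multiple sum over the
positions of the remainders, which is simplified by induction and
$q$-series summations, and ends with a formula consisting of two terms.
We know of no other proofs.

The point of this note is that these difficulties disappear if one counts
the partitions with $r_s\le r$ and $c_s\le c$. Each of the two bounds
then contributes an explicit factor to the generating function, and the
product of the two factors is symmetric in $r$ and~$c$. No induction, case
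distinction or summation formula is involved. The only result we quote is
the generating function for partitions in a rectangle.

The note is organized as follows. Section~\ref{sec:results} contains the
definitions, the symmetry theorem (Theorem~\ref{main}), our product
formula (Theorem~\ref{product}), and the formula of~\cite{AEF}
(Corollary~\ref{exact}). Related work is discussed in
Remark~\ref{earlier}. All three results are proved in
Section~\ref{sec:proof}. Section~\ref{sec:inv} is not needed for these
proofs. It is included because~\cite{AEF} also provides an involution,
and it shows how to obtain one without coloured diagrams.

\section{Definitions and Results}\label{sec:results}

We write a \emph{partition} as a weakly decreasing sequence
$\lambda=(\lambda_1,\lambda_2,\dots)$ of non-negative integers that is
eventually zero. Its \emph{parts} are the non-zero entries, its
\emph{length} $\ell(\lambda)$ is their number, and its \emph{size}
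$|\lambda|$ is their sum. The differences $\lambda_i-\lambda_{i+1}$,
$i\ge1$, are the \emph{gaps} of~$\lambda$. Every eventually zero sequence
of non-negative integers is the sequence of gaps of exactly one
partition, and
\begin{equation}\label{size}
|\lambda|=\sum_{i\ge1}i\,(\lambda_i-\lambda_{i+1}).
\end{equation}

Let $s$ be a positive integer. The two statistics are
\[
r_s(\lambda)=\#\{\text{parts of $\lambda$ divisible by $s$}\}
\qquad\text{and}\qquad
c_s(\lambda)=\sum_{i\ge1}
\left\lfloor\frac{\lambda_i-\lambda_{i+1}}{s}\right\rfloor .
\]
In~\cite{AEF}, $c_s(\lambda)$ is defined as the number of cells of the
Ferrers diagram with leg length~$0$ and arm length congruent to $-1$
modulo~$s$. This is the same number, since the cells with leg length~$0$
in row~$i$ have arm lengths $0,1,\dots,\lambda_i-\lambda_{i+1}-1$.

The \emph{remainder sequence} of $\lambda$ is obtained by reducing
$\lambda_1,\lambda_2,\dots$ modulo~$s$ and discarding the zeros. From now
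on we fix a sequence $\rem=(\rho_1,\dots,\rho_m)$, $m\ge0$, with entries
in $\{1,\dots,s-1\}$, and we let $\cP$ be the set of partitions with
remainder sequence~$\rem$. Note that
\begin{equation}\label{length}
\ell(\lambda)=r_s(\lambda)+m\qquad\text{for }\lambda\in\cP.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{AEF}}]\label{main}
For all non-negative integers $n$, $r$ and $c$, the set $\cP$ contains
equally many partitions of size $n$ with $(r_s,c_s)=(r,c)$ and with
$(r_s,c_s)=(c,r)$.
\end{theorem}

\begin{example}\label{ex:small}
Let $s=3$, $\rem=(2,1)$ and $n=15$. The partitions with $(r_3,c_3)=(1,2)$
are $(11,3,1)$, $(9,5,1)$ and $(8,4,3)$. Those with $(r_3,c_3)=(2,1)$ are
$(5,4,3,3)$, $(6,6,2,1)$ and $(8,3,3,1)$.
\end{example}

Put $Q=q^s$ and $(Q)_k=(1-Q)(1-Q^2)\cdots(1-Q^k)$. An index $j$ with
$1\le j<m$ is a \emph{weak descent} of $\rem$ if $\rho_j\ge\rho_{j+1}$,
and $\wmaj(\rem)$ denotes the sum of the weak descents. With
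$|\rem|=\rho_1+\dots+\rho_m$, we set
\[
n_0=|\rem|+s\sum_{j:\,\rho_j<\rho_{j+1}}j
=|\rem|+s\binom m2-s\wmaj(\rem).
\]
We shall deduce Theorem~\ref{main} from a product formula for
\[
G(r,c)=\sum_{\substack{\lambda\in\cP\\
r_s(\lambda)\le r,\ c_s(\lambda)\le c}}q^{|\lambda|}.
\]

\begin{theorem}\label{product}
For all non-negative integers $r$ and $c$ we have
\[
G(r,c)=q^{n_0}\,\frac{(Q)_{r+c+m}}{(Q)_r\,(Q)_c\,(Q)_m}.
\]
\end{theorem}

Taking differences, we recover the second main result of~\cite{AEF}. For
integers $a$ and $k$, let
\[
\qb ak=\frac{(1-Q^a)(1-Q^{a-1})\cdots(1-Q^{a-k+1})}{(Q)_k}
\]
if $k\ge0$, and let this symbol be zero if $k<0$. We leave aside the case
$r=m=0$, in which only the empty partition occurs.

\begin{corollary}[{\cite[Theorem~3]{AEF}}]\label{exact}
Let $r,c\ge0$ and $r+m\ge1$. The sum of $q^{|\lambda|}$ over all
$\lambda\in\cP$ with $r_s(\lambda)=r$ and $c_s(\lambda)=c$ equals
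\[
q^{n_0}Q^{r+c}\left(\qb{r+m-1}{m-1}\qb{r+c+m-2}{c}
+Q^{m-1}\qb{r+m}{m}\qb{r+c+m-2}{c-1}\right).
\]
\end{corollary}

\begin{remark}\label{earlier}
The ingredients of our proof are classical. Partitions with $c_s=0$ are
known as \emph{$s$-flat}. The decomposition $\lambda=\kappa+s\mu$ used
below, with $\kappa$ an $s$-flat partition, goes back at least to
Stockhofe~\cite{Sto}; see Xiong and Keith~\cite[Sec.~3]{XK}. The case
$c=0$ of Theorem~\ref{product} can be read off from their version of
Stockhofe's bijection, which preserves the remainder sequence. This case
is also a form of the theorem of Stanley~\cite{Sta} and of Garsia and
Gessel~\cite{GG} on the major index of shuffles. Niu and
Shi~\cite[Sec.~2]{NS} recently used flat partitions to obtain
$q$-multinomial formulas in which the multiplicities of the remainders
are prescribed. Finally, counting one set of partitions in two ways so as
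to determine an unknown factor is MacMahon's method for the major index;
see \cite[Sec.~3.4]{And} and~\cite{Sta}. None of these results is assumed
below. Our contribution is the observation that bounding both statistics
makes this method applicable and the symmetry visible. We have not seen
Theorem~\ref{product} stated before, although it is equivalent to
Corollary~\ref{exact} by summation.
\end{remark}

\section{Proof of Theorems~\ref{main} and~\ref{product}}\label{sec:proof}

Recall that the generating function $\sum_\mu Q^{|\mu|}$ of partitions
with at most $a$ parts is $1/(Q)_a$, and that it becomes
$(Q)_{a+b}/\big((Q)_a(Q)_b\big)$ if we also require $\mu_1\le b$;
see~\cite[Theorem~3.1]{And}. We write $G(r,\infty)$ for the series
in which no bound is imposed on~$c_s$.

\begin{proof}[Proof of Theorem~\ref{product}]
\emph{Divide the gaps by $s$.} Taking remainders and quotients of the
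gaps, we can write every partition uniquely as $\lambda=\kappa+s\mu$
(entrywise), where $\kappa$ is a partition with $c_s(\kappa)=0$ and $\mu$
is an arbitrary partition. Here $\kappa$ has the same remainder sequence
as $\lambda$, and
\[
c_s(\lambda)=\mu_1,\qquad
\ell(\lambda)=\max\{\ell(\kappa),\ell(\mu)\}.
\]
By \eqref{length}, $\lambda$ is therefore counted by $G(r,c)$ if and only
if $\kappa$ is counted by $G(r,0)$, $\ell(\mu)\le r+m$ and $\mu_1\le c$.
Hence
\begin{equation}\label{gaps}
G(r,c)=G(r,0)\,\frac{(Q)_{r+c+m}}{(Q)_{r+m}\,(Q)_c}
\qquad\text{and}\qquad
G(r,\infty)=\frac{G(r,0)}{(Q)_{r+m}}.
\end{equation}

\emph{Remove the parts divisible by $s$.} A partition counted by
$G(r,\infty)$ consists of a partition counted by $G(0,\infty)$ together
with at most $r$ arbitrary parts divisible by~$s$. Hence
$G(r,\infty)=G(0,\infty)/(Q)_r$. Combining this with \eqref{gaps}, we
obtain
\begin{equation}\label{sym}
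G(r,c)=G(r,\infty)\,\frac{(Q)_{r+c+m}}{(Q)_c}
=G(0,\infty)\,\frac{(Q)_{r+c+m}}{(Q)_r\,(Q)_c}.
\end{equation}

It remains to find the constant $G(0,\infty)$, which equals
$G(0,0)/(Q)_m$ by \eqref{gaps}. A partition counted by $G(0,0)$ has $m$
parts, and its $j$-th gap is the least non-negative residue of
$\rho_j-\rho_{j+1}$ modulo~$s$, where $\rho_{m+1}=0$. This residue is
$\rho_j-\rho_{j+1}+s$ if $\rho_j<\rho_{j+1}$, and $\rho_j-\rho_{j+1}$
otherwise. So there is exactly one such partition, and by \eqref{size}
its size is~$n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The generating function of the partitions in $\cP$ with
$(r_s,c_s)=(r,c)$ is
\begin{equation}\label{diff}
G(r,c)-G(r,c-1)-G(r-1,c)+G(r-1,c-1),
\end{equation}
where $G$ vanishes if one of its arguments is $-1$. By \eqref{sym}, $G$
is symmetric in its two arguments. Thus \eqref{diff} is symmetric in $r$
and~$c$.
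\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Put $N=r+m$. Theorem~\ref{product} says that
\[
G(r,c)=q^{n_0}\qb Nm\qb{N+c}{c}.
\]
This also holds for $c=-1$, and for $r=-1$ if $m\ge1$, as both sides are
then zero. So it applies to all four terms of \eqref{diff}. We use the two
Pascal rules
\[
\qb ak-\qb{a-1}{k-1}=Q^k\qb{a-1}{k},\qquad
\qb ak-\qb{a-1}{k}=Q^{a-k}\qb{a-1}{k-1}.
\]
By the first rule, \eqref{diff} equals $q^{n_0}Q^c$ times
\[
\qb Nm\qb{N+c-1}{c}-\qb{N-1}{m}\qb{N+c-2}{c}.
\]
By the second rule, applied with $(a,k)=(N+c-1,c)$ and with
$(a,k)=(N,m)$, this difference is
\[
Q^{r}\qb{N-1}{m-1}\qb{N+c-2}{c}+Q^{N-1}\qb Nm\qb{N+c-2}{c-1}.\qedhere
\]
\end{proof}

\section{The involution}\label{sec:inv}

The quotient in Theorem~\ref{product} is the generating function for
words in three letters by inversions, which suggests the following
bijective proof of Theorem~\ref{main}. Its second step is the reduction
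of \cite[Construction~3]{AEF}, recast for words, where it resembles the
cyclic shifts in Foata's transformation~\cite{Foa}. The idea of that step
is thus due to the authors of~\cite{AEF}; we only shorten its description
and verification.

Let $\cW$ be the set of words in the letters $0,1,2$ that contain exactly
$m$ ones, do not begin with~$0$, and do not end with~$2$. As usual,
$\inv(w)$ is the number of pairs $i<j$ with $w_i>w_j$.

\begin{construction}[\sc From partitions to words]\label{encode}
Let $\lambda\in\cP$.
\begin{enumerate}
\item For $i=1,\dots,\ell(\lambda)$, write a $2$ if $s$ divides
$\lambda_i$ and a $1$ otherwise, followed by
$z_i=\lfloor(\lambda_i-\lambda_{i+1})/s\rfloor$ zeros. Let $u$ be the
subword of non-zero letters.
\item For each weak descent $j$ of $\rem$, in increasing order, take the
prefix of the current word $u$ that precedes its $(j+1)$-st one, and move
the last letter of this prefix to the front. The zeros keep their
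positions.
\end{enumerate}
We denote the resulting word in $0,1,2$ by $\Phi(\lambda)$.
\end{construction}

\begin{lemma}\label{words}
The map $\Phi$ is a bijection from $\cP$ to $\cW$. The word
$\Phi(\lambda)$ has $r_s(\lambda)$ twos and $c_s(\lambda)$ zeros, and
$|\lambda|=n_0+s\inv(\Phi(\lambda))$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\lambda)$, and let $a_i$ be the remainder of $\lambda_i$
modulo~$s$, so that $a_{\ell+1}=0$. The $a_i$ are determined by $u$ and
$\rem$, and for $1\le i\le\ell$ we have
\begin{equation}\label{decode}
\lambda_i-\lambda_{i+1}=sz_i+a_i-a_{i+1}+
\begin{cases}s&\text{if }a_i<a_{i+1},\\0&\text{otherwise}.\end{cases}
\end{equation}
Conversely, for any word with $m$ ones that does not begin with~$0$,
these equations define non-negative gaps with the prescribed quotients
and remainders. The last gap $sz_\ell+a_\ell$ is positive exactly when the
word does not end with~$2$. So step~(1) is a bijection from $\cP$
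to~$\cW$. Each move in step~(2) is undone by shifting the same prefix
cyclically in the other direction, and it does not affect the last letter
of~$u$. So step~(2) permutes~$\cW$. The numbers of twos and zeros are
clearly as claimed.

For $0\le j<m$, let $p_j$ be the number of letters preceding the
$(j+1)$-st one in the original word~$u$. Then $\inv(u)=\sum_j(p_j-j)$.
Let $E$ be the set of weak descents $j$ with $u_{p_j}=1$. The indices $i$
with $a_i<a_{i+1}$ are precisely the non-zero $p_j$ with $j\notin E$.
Hence \eqref{size} and \eqref{decode} give
\begin{equation}\label{weight}
|\lambda|=|\rem|+s\sum_{j\notin E}p_j+s\sum_i iz_i .
\end{equation}
The last sum counts the inversions of $\Phi(\lambda)$ that involve a zero.

The moves before the one for $j$ only rearrange letters to the left of the
$j$-th one. So the move for $j$ still acts on a prefix of length $p_j$
with last letter $u_{p_j}$. If this letter is~$2$, it passes $j$ ones, and
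$\inv(u)$ changes by~$j$. If it is~$1$, it passes $p_j-j$ twos, and
$\inv(u)$ changes by $j-p_j$. The number of inversions of $\Phi(\lambda)$
that involve no zero is therefore
\[
\sum_j(p_j-j)+\wmaj(\rem)-\sum_{j\in E}p_j
=\sum_{j\notin E}p_j-\binom m2+\wmaj(\rem).
\]
Substituting this in \eqref{weight} yields
$|\lambda|=n_0+s\inv(\Phi(\lambda))$.
\end{proof}

For a word $w$, let $w^*$ be obtained by reading $w$ backwards and
interchanging the letters $0$ and~$2$. This is an involution on $\cW$, and
it preserves $\inv$.

\begin{construction}[\sc The involution]\label{involution}
Map $\lambda\in\cP$ to $\Phi^{-1}\big(\Phi(\lambda)^*\big)$.
\end{construction}

By Lemma~\ref{words}, this is an involution on $\cP$ that preserves the
size and interchanges $r_s$ and~$c_s$. For $s=1$, the word
$\Phi(\lambda)$ traces the boundary of the Ferrers diagram, and the
involution is conjugation.

\begin{example}
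The partitions of Example~\ref{ex:small} are matched as follows. Here
$n_0=3$, and every word in the two middle columns has four inversions.
\[
\begin{array}{c|c|c|c|c|c}
\lambda&\text{step (1)}&\Phi(\lambda)&\Phi(\lambda)^*&
\text{step (2) undone}&\text{image}\\ \hline
(11,3,1)&10021&20011&11220&11220&(5,4,3,3)\\
(9,5,1)&20101&10201&12021&22011&(6,6,2,1)\\
(8,4,3)&10120&10120&20121&10221&(8,3,3,1)
\end{array}
\]
\end{example}

\end{document}
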